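\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\title{Sharp Volume Contraction of a John Ellipsoid\\ under Offset Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $w(K)$ be the largest volume of an ellipsoid in a convex body
$K\subset\R^n$, $n\ge2$, and suppose that the unit ball attains it. We bound
the fraction of $w(K)$ that survives a cut $v^Tx\le\eta$, where $\|v\|=1$.
For $-1/3\le\eta<1$ the exact maximum is
\[
\frac{1+\eta}{2}\left(\frac{n-\eta}{n-1}\right)^{(n-1)/2},
\]
and we identify all equality cases. The case $\eta=0$ is Zhou's central-cut
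theorem, which receives a proof that is uniform in the dimension. We also
find the exact maximum for every $\eta\le-1$, and for every $\eta$ in the
plane. It is attained by a regular simplex cut parallel to two complementary
faces. For $n\ge3$ and $-1<\eta<-1/3$ we obtain an explicit upper bound but
not the exact value. As consequences, the optimal dimension-independent
factor for tangent cuts is $e^{-3/4}/2$, and cuts through the center of a
$\gamma$-maximal ellipsoid guarantee dimension-independent progress exactly
when $\gamma>2/e$.
\end{abstract}

\section{Introduction}

For a convex body $K\subset\R^n$, write $J(K)$ for its John ellipsoid, the
inscribed ellipsoid of largest volume, and put $w(K)=\vol J(K)$. We set $w=0$
on sets without interior. Zhou~\cite{Zhou} proved that a cut through the
center of $J(K)$ retains at most the fraction
$\frac12(n/(n-1))^{(n-1)/2}$ of $w(K)$, and that this is attained.

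In a cutting-plane method the cut is seldom exactly central. An inexact
center makes it shallower, and a violated constraint can make it deeper.
Let $B$ be the Euclidean unit ball and $H_{v,\eta}=\{x:v^Tx\le\eta\}$.
Ratios of volumes are affine invariant, so the worst case at each offset is
described by the \emph{offset profile}
\[
\Phi_n(\eta)=\sup\left\{\frac{w(K\cap H_{v,\eta})}{w(K)}:
J(K)=B,\ \|v\|=1\right\}.
\]
Since $B\subseteq K\subseteq nB$, only $-n<\eta<1$ is of interest.
Throughout, $n\ge2$.

\subsection{Main results}

\paragraph{Sharp contraction.}
Let $\Delta$ be a regular simplex circumscribed about $B$, with unit facet
normals $u_1,\dots,u_{n+1}$. For $1\le k\le n$, let $v_k$ be the unit vector
in the direction $-(u_1+\dots+u_k)$, and put
\[
S_{n,k}(\eta)=w(\Delta\cap H_{v_k,\eta})/w(\Delta).
\]
These nondecreasing functions are computed in Lemma~\ref{lem:model}. The
first and last are
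\begin{equation}\label{eq:ends}
S_{n,1}(\eta)=\frac{1+\eta}{2}\left(\frac{n-\eta}{n-1}\right)^{(n-1)/2}
\quad(\eta\ge-1),\qquad
S_{n,n}(\eta)=\left(\frac{n+\eta}{n+1}\right)^n.
\end{equation}

\begin{theorem}[sharp offset-cut contraction]\label{thm:main}
The identity
\begin{equation}\label{eq:main}
\Phi_n(\eta)=\max_{1\le k\le n}S_{n,k}(\eta)
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $-1/3\le\eta<1$, where the maximum is $S_{n,1}(\eta)$;
\item[(b)] $-n<\eta\le-1$;
\item[(c)] $n=2$ and $-2<\eta<1$.
\end{itemize}
\end{theorem}

The intermediate values of $k$ are needed. For example,
$\Phi_3(-1)=S_{3,2}(-1)=\sqrt6/16$, whereas $S_{3,1}(-1)=0$ and
$S_{3,3}(-1)=1/8$.

\paragraph{Equality.}
Let $\E_{v,\eta}$ be the ellipsoid with center $-\frac{1-\eta}2v$, semiaxis
$\frac{1+\eta}2$ along $v$, and semiaxes $\sqrt{(n-\eta)/(n-1)}$ in
$v^\perp$. John frames are recalled in Section~\ref{sec:prelim}.

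\begin{theorem}[equality classification]\label{thm:eq}
Let $J(K)=B$ and $-1/3\le\eta<1$. Then
$w(K\cap H_{v,\eta})=S_{n,1}(\eta)w(K)$ if and only if
$\E_{v,\eta}\subseteq K$. In that case every vector $u$ of every John frame
supporting $K$ satisfies $u^Tv\in\{-1,1/n\}$.
\end{theorem}

\paragraph{The remaining interval.}
We do not prove \eqref{eq:main} for $n\ge3$ and $-1<\eta<-1/3$. There its
right side is a lower bound, and the next theorem gives an upper bound.

\begin{theorem}[dimension-independent bound]\label{thm:free}
For $-1\le\eta<1$ and all $n$,
\[
\Phi_n(\eta)\le\Psi(\eta):=\max_{\alpha\ge(1+\eta)/2}\alpha
\exp\left(\frac{1+\eta^2}{2}-\alpha\eta
-2(1-\eta)(2\alpha-1-\eta)\Bigl(\frac{1+\alpha}{1+2\alpha}\Bigr)^2\right).
\]
For tangent cuts this is optimal:
$\sup_n\Phi_n(-1)=\Psi(-1)=e^{-3/4}/2=0.236\ldots$
\end{theorem}

As a numerical illustration, at $\eta=-0.7$ the two bounds place
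$\sup_n\Phi_n(\eta)$ between about $0.379$ and $0.400$.

\paragraph{Approximate centers.}
An ellipsoid $E\subseteq K$ is \emph{$\gamma$-maximal} if
$\vol E\ge\gamma w(K)$.

\begin{theorem}[sharp cost of an approximate center]\label{thm:approx}
Let $2/e<\gamma\le1$, and define $d\in[0,1)$ by $(1+d)e^{-d}=\gamma$. If the
boundary of a halfspace $H$ contains the center of a $\gamma$-maximal
ellipsoid of $K$, then
\[
w(K\cap H)\le S_{n,1}(d)\,w(K)\le\frac{1+d}{2}e^{(1-d)/2}\,w(K).
\]
The last factor is less than one and is the best that holds in all
dimensions. For $\gamma\le2/e$, no factor less than one holds in all
dimensions.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:prelim} computes the simplex models.
Sections~\ref{sec:meet}--\ref{sec:plane} prove the three parts of
Theorem~\ref{thm:main}, and Section~\ref{sec:further} proves the other
theorems. Table~\ref{tab} lists the results by offset.

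\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Offset & Result for $\Phi_n(\eta)$ & Location\\
\midrule
$-1/3\le\eta<1$ & Exact value and equality cases &
Theorems~\ref{thm:main}(a), \ref{thm:eq}\\
$-1<\eta<-1/3$ & Exact for $n=2$; upper bound for $n\ge3$ &
Theorems~\ref{thm:main}(c), \ref{thm:free}\\
$-n<\eta\le-1$ & Exact value & Theorem~\ref{thm:main}(b)\\
\bottomrule
\end{tabular}
\caption{The offset profile in each range.}\label{tab}
\end{table}

\subsection{Related work}

The method of inscribed ellipsoids is due to Tarasov, Khachiyan and
Erlikh~\cite{TKE}. It permits approximate centers, whose computation is
studied in~\cite{KT}. The cone with limiting central-cut ratio $\sqrt e/2$
appears in~\cite{TKE,Kh}, and Khachiyan~\cite{Kh} conjectured that this
constant is optimal. Zhou, Zou and Liu~\cite{ZZL} proved the conjecture. They
also report a factor $1/2$ of Primak and Kheyfets~\cite{PK} for a method
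using tangent cuts.

The closest work is~\cite{Zhou}, which proves Theorems~\ref{thm:main}(a)
and~\ref{thm:eq} at $\eta=0$, together with stability estimates that we do
not extend. Its proof treats $n=2$, $n=3$ and $n\ge4$ separately. It lists a
unified proof, exact offset profiles and the cost of computed centers as
open questions.

We take from~\cite{Zhou} the reduction to contact polytopes, the model with
contact heights $-1$ and $1/n$, and the recovery of a center from support
values. Lorentz transformations also occur there, in a different
certificate. Bounding inscribed ellipsoids by sums over a John frame goes
back at least to Ball~\cite{Ball}. Lemma~\ref{lem:two} varies the
coefficients of a real-rooted polynomial, as in Riener's proof of Timofte's
degree principle~\cite{Riener}. The inequality for $\psi$ in
Section~\ref{sec:approx} is the usual self-concordance estimate for
$\log\det$~\cite{NN}.

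\section{Preliminaries}\label{sec:prelim}

Put $N=n+1$ and $m=n-1$. For $A\succ0$, the ellipsoid $E=\E(c,A)=c+AB$ has
volume $\det A\cdot\vol B$ and support function $h_E(u)=c^Tu+\|Au\|$.

\subsection{John frames}

A \emph{John frame} is a finite family of unit vectors $u_i$ and weights
$\lambda_i>0$ with $\sum_i\lambda_iu_i=0$ and $\sum_i\lambda_iu_iu_i^T=I$.
It \emph{supports} $K$ if $K$ lies in its contact polytope
$\{x:u_i^Tx\le1\text{ for all }i\}$.

\begin{lemma}[John's characterization \cite{John,Ball}]\label{lem:john}
A convex body $K\supseteq B$ has $J(K)=B$ if and only if a John frame
supports it. Every contact polytope is contained in $nB$, and hence is such
a body.
\end{lemma}

The radius bound is also proved in~\cite[Section 2]{Zhou}. Thus
$\Phi_n(\eta)$ is the supremum of $\det A$ over ellipsoids
$E\subseteq H_{v,\eta}$ for which some frame satisfies $h_E(u_i)\le1$ for all
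$i$. Write $u_i=s_iv+y_i$ with $y_i\perp v$, and call $s_i$ the
\emph{height} of $u_i$. Omitting the index, we have
\begin{equation}\label{eq:mom}
\sum\lambda=n,\quad\sum\lambda s=0,\quad\sum\lambda s^2=1,\quad
\sum\lambda y=\sum\lambda sy=0,\quad\sum\lambda yy^T=I_m.
\end{equation}

\subsection{The simplex models}

The normals of $\Delta$ satisfy $u_i^Tu_j=-1/n$ for $i\ne j$, and form a frame
with weights $n/N$. With respect to $v_k$, the first $k$ have height $-p_k$
and the others have height $q_k$, where
\[
p_k=\sqrt{\frac{N-k}{nk}},\qquad q_k=\sqrt{\frac{k}{n(N-k)}}.
\]
Since $p_kq_k=1/n$, the transverse parts of the two groups span orthogonal
subspaces $U_1,U_2$. Their dimensions are $k-1$ and $n-k$. For $\xi\le\eta$
put
\begin{equation}\label{eq:rho}
\rho(s)^2=\frac{(1-\xi s)(1-\eta s)}{1-s^2}.
\end{equation}

\begin{lemma}[model volumes]\label{lem:model}
For $\eta<1$,
\begin{equation}\label{eq:S}
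S_{n,k}(\eta)=\max_{-1/p_k\le\xi\le\eta}
\frac{\eta-\xi}{2}\,\rho(-p_k)^{k-1}\rho(q_k)^{n-k}.
\end{equation}
Here factors with exponent zero are omitted, and an empty maximum is zero.
\end{lemma}

\begin{proof}
The John ellipsoid of the cut simplex is invariant under permutations within
each group of facets. So it is centered on $\R v_k$, and its shape matrix is
scalar on each of $\R v_k$, $U_1$ and $U_2$. It touches the cut, since
otherwise it would be locally, hence globally, maximal in $\Delta$. Its axial
segment is therefore $[\xi,\eta]v_k$ for some $\xi$.

Consider a normal of height $s$, and let $r$ be the semiaxis in the
corresponding transverse subspace. The facet inequality is
\[
\tfrac{\xi+\eta}{2}s+\sqrt{\bigl(\tfrac{\eta-\xi}{2}\bigr)^2s^2+r^2(1-s^2)}\le1.
\]
It is equivalent to
\begin{equation}\label{eq:facet}
\xi s\le1,\qquad\eta s\le1,\qquad r^2(1-s^2)\le(1-\xi s)(1-\eta s).
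\end{equation}
Taking each $r$ as large as possible gives \eqref{eq:S}.
\end{proof}

For $k=1$ the maximum is at $\xi=-1$. For $k=n$ the cut simplex is homothetic
to $\Delta$. This gives \eqref{eq:ends}. For other $k$ the optimal $\xi$
solves a quadratic equation. Since $S_{n,k}\le\Phi_n$ by definition, only the
upper bounds in Theorem~\ref{thm:main} need proof.

\section{Proof for cuts that meet the ellipsoid}\label{sec:meet}

In this section $-1\le\eta<1$, $J(K)=B$, and
$E=\E(c,A)\subseteq K\cap H_{v,\eta}$. Fix a frame supporting $K$. A trace
inequality will handle ellipsoids that are thin in the direction of the cut.
For thicker ones, a second inequality forces the transverse semiaxes to be
unequal, which costs volume.

\subsection{A normal form}\label{sec:normal}

Suppose that $\min_{\|u\|=1}h_E(u)<\eta$. For $0<t\le1$, the ellipsoid
$\E((1-t)c,(1-t)A+tI)$ lies in $K$ and has determinant at least
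$(\det A)^{1-t}>\det A$. The minimum of its support function is continuous in
$t$ and equals $1$ at $t=1$. After a strict increase in volume and a change
of $v$, we may therefore assume
\begin{equation}\label{eq:normal}
h_E(v)=\min_{\|u\|=1}h_E(u)=\eta.
\end{equation}
Put
\[
\alpha=\|Av\|,\qquad\xi=\eta-2\alpha,\qquad W=n+\xi\eta,\qquad
\alpha_0=\frac{1+\eta}{2},\qquad\epsilon=\alpha-\alpha_0=-\frac{1+\xi}{2}.
\]
By \eqref{eq:normal}, the gradient $\nabla h_E(v)=c+A^2v/\alpha$ equals
$\eta v$. The opposite point $c-A^2v/\alpha$ of $E$ is $\xi v+g$ for some
$g\perp v$. It lies in $nB$, so $\xi\ge-n$.

The matrix $A^2-\alpha^{-2}A^2vv^TA^2$ annihilates $v$. Its restriction $C$ to
$v^\perp$ is a Schur complement of $A^2$, so
\[
C\succ0,\qquad(\det A)^2=\alpha^2\det C.
\]
For a unit vector $u=sv+y$, put $\ell=1-\eta s$. Then
\begin{equation}\label{eq:q}
q(u):=(1-c^Tu)^2-\|Au\|^2=\ell\,(1-\xi s-g^Ty)-y^TCy.
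\end{equation}
At every frame vector $q\ge0$. Also $\ell>0$ there: the only possible
exception is $\eta=s=-1$, and then $h_E(-v)=-\xi>1$. Summing \eqref{eq:q} by
\eqref{eq:mom} gives
\begin{equation}\label{eq:trace}
W-\tr C=\sum_i\lambda_iq(u_i)\ge0.
\end{equation}

\subsection{An explicit certificate}

\begin{lemma}[inverse-trace bound]\label{lem:key}
Put $M=C+\alpha I_m$ and $\tau=W+m\alpha$. Then
\begin{equation}\label{eq:key}
\tau\tr M^{-1}\ge m^2+n\chi,\qquad\chi:=\frac{2(1-\eta)\epsilon}{\alpha}.
\end{equation}
If $\eta>-1$, equality implies $g=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: complete the square.} Put
\[
r=1-s,\qquad\mu=\frac{1+\eta}{1-\eta},\qquad\beta=\frac{1-\xi}{1-\eta}.
\]
Since $\|y\|^2=1-s^2$,
\begin{equation}\label{eq:sphere}
\|y\|^2+\mu r^2=\frac{2\ell r}{1-\eta}.
\end{equation}
Add $\alpha$ times this identity to $y^TCy\le\ell(1-\xi s-g^Ty)$, and use
$1-\xi s+2\alpha r/(1-\eta)=\beta\ell$. With $z=-\frac12M^{-1}g$ and
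$\kappa=z^TMz$, every frame vector satisfies
\begin{equation}\label{eq:ell}
(y-\ell z)^TM(y-\ell z)+\alpha\mu r^2\le(\beta+\kappa)\ell^2.
\end{equation}

\textbf{Step 2: apply Cauchy--Schwarz.} Choose
\[
\theta=\frac{n+\xi}{\tau}\ge0,\qquad\omega=\frac2{1-\eta}-\mu\theta,\qquad
z'=\frac\omega\beta Mz.
\]
We have $(1-\eta)\tau\omega=(1-\eta)(n-\xi)+2m\alpha$, so
$0<\omega\le2/(1-\eta)$. By \eqref{eq:sphere},
\[
(y-\ell z)^T(y-\ell z')+\mu r(r-\theta\ell)
=\ell\Bigl[\omega\bigl(r+\tfrac\kappa\beta\ell\bigr)-(z+z')^Ty\Bigr].
\]
Bound the left side by Cauchy--Schwarz and \eqref{eq:ell}, then cancel
$\ell^2>0$:
\[
\Bigl[\omega\bigl(r+\tfrac\kappa\beta\ell\bigr)-(z+z')^Ty\Bigr]^2
\le(\beta+\kappa)\Bigl[(y-\ell z')^TM^{-1}(y-\ell z')
+\frac\mu\alpha(r-\theta\ell)^2\Bigr].
\]

\textbf{Step 3: sum over the frame.} Terms linear in $y$ vanish by
\eqref{eq:mom}. Moreover,
\[
\sum\lambda r^2=N,\quad\sum\lambda r\ell=n+\eta,\quad
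\sum\lambda\ell^2=n+\eta^2,\quad
\|z+z'\|^2\ge4z^Tz'=\frac{4\omega\kappa}\beta.
\]
The terms in $\kappa^2$ cancel, and we obtain
\[
\tr M^{-1}+\frac\mu\alpha\sum\lambda(r-\theta\ell)^2
\ge\frac{N\omega^2}{\beta}
+\frac{\omega\kappa\,[4-\omega(1-\eta)^2]}{\beta(\beta+\kappa)}.
\]
The last term is nonnegative because $\omega(1-\eta)^2\le2(1-\eta)\le4$. It is
positive if $\eta>-1$ and $g\ne0$. Dropping it and collecting powers of
$\theta$ gives
\[
\alpha(1-\xi)\tr M^{-1}\ge-N(1+\xi)+(1+\eta)\bigl[2(n+\xi)\theta-\tau\theta^2\bigr].
\]
Now substitute $\theta=(n+\xi)/\tau$ and use
\[
(1+\eta)(n+\xi)^2-N(1+\xi)\tau
=(1-\xi)\bigl[m^2\alpha-n(1+\xi)(1-\eta)\bigr].
\]
For fixed $\xi$ both sides of this identity are affine in $\eta$, so it can be
checked at $\eta=\xi$ and $\eta=1$. Since $1+\xi=-2\epsilon$, we get
\eqref{eq:key}.
\end{proof}

\subsection{The determinant estimate}

\begin{lemma}[determinant bounds]\label{lem:det}
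If $\epsilon\le0$, then $\det A\le S_{n,1}(\eta)$, with equality only if
$\epsilon=0$ and $C=(W/m)I_m$. If $\epsilon>0$, then
\begin{align}
\log\det C&\le m\log\frac Wm
-\frac{2n(1-\eta)\epsilon}{W}\Bigl(1+\frac W{W+2m\alpha}\Bigr)^2,\label{eq:d1}\\
\log\det C&\le1+\xi\eta
-8(1-\eta)\epsilon\Bigl(\frac{1+\alpha}{1+2\alpha}\Bigr)^2.\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:trace} and AM--GM, $(\det A)^2\le\alpha^2(W/m)^m$, where
$W=n+\eta^2-2\alpha\eta$. The right side equals $S_{n,1}(\eta)^2$ at
$\alpha_0$. It is strictly increasing on $(0,\alpha_0]$, because
$W>m\alpha\eta$ there. This proves the first assertion.

For $\nu>0$ put $\zeta=1-(1+2\nu)^{-2}$. For all $x>0$,
\[
\log x\le(1-\zeta)(x-1)-\zeta(1+\nu)\Bigl(\frac{1+\nu}{x+\nu}-1\Bigr).
\]
Indeed, the right side minus the left vanishes at $x=1$ and has derivative
$\frac{x-1}{x(x+\nu)^2}\bigl(\frac x{1+2\nu}-\nu\bigr)^2$.
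Apply this to the eigenvalues of $C/t$, with $t>0$ and $\nu=\alpha/t$.
By \eqref{eq:trace} and \eqref{eq:key},
\[
\log\det C\le m\log t+(1-\zeta)\Bigl(\frac Wt-m\Bigr)
-\zeta(1+\nu)\Bigl[\frac{t+\alpha}{\tau}(m^2+n\chi)-m\Bigr],
\]
where $\zeta(1+\nu)=\frac{4\alpha}t\bigl(\frac{t+\alpha}{t+2\alpha}\bigr)^2$.

For $t=W/m$ the bracket equals $n\chi/m$, which gives \eqref{eq:d1}.
For $t=1$ put $\sigma=(W-m)/(1+\alpha)$, so that
$\tau=(1+\alpha)(m+\sigma)$. The bracket is then
\[
\chi-\sigma+\frac{\sigma^2-\chi\sigma+\chi}{m+\sigma}\ge\chi-\sigma,
\]
since $0\le\chi\le4$. As $W-m=1+\xi\eta$, this gives \eqref{eq:d2}.
\end{proof}

\subsection{Completion of the bound}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\eta\ge-1/3$ and $\epsilon>0$. By Lemma~\ref{lem:det} it suffices to show
that $\det A<S_{n,1}(\eta)$.

\textbf{Step 1: remove the dimension.} Put $W_0=n-\eta$, so that
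$W=W_0-2\eta\epsilon$. Use \eqref{eq:d1} together with
$\log(\alpha/\alpha_0)\le\epsilon/\sqrt{\alpha\alpha_0}$ and
$\log(W/W_0)\le-2\eta\epsilon/W_0$:
\begin{equation}\label{eq:ratio}
\frac1\epsilon\log\frac{\det A}{S_{n,1}(\eta)}
\le\frac1{\sqrt{\alpha\alpha_0}}-\frac{m\eta}{W_0}-(1-\eta)f(W),
\qquad f(W)=\frac nW\Bigl(1+\frac W{W+2m\alpha}\Bigr)^2.
\end{equation}
Put $G=2(1+2\alpha)^{-1}+(1+2\alpha)^{-2}$ and $j=\max\{-\eta,0\}$. We claim
that the right side of \eqref{eq:ratio} is at most
\[
D(\eta)=\frac1{\sqrt{\alpha(1+\eta)/2}}-1-(1-\eta)G+j-\frac j{j+2\alpha}.
\]
Note first that $m\eta/W_0+(1-\eta)n/W_0=1$.

Suppose $\eta\ge0$. The function $f$ is decreasing, since
$f'/f=-1/W+2m\alpha/[(W+m\alpha)(W+2m\alpha)]<0$. Also $W\le W_0$ and
$m\le W_0\le n$. Hence $f(W)\ge f(W_0)\ge n/W_0+G$, and the claim follows.

Suppose $\eta=-j<0$. Then $W=n+j|\xi|\ge n$, with
$|\xi|=j+2\alpha=1+2\epsilon$. Since $j^2\le(1-j)^2\le2\alpha(1-j)$, we have
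$W+2m\alpha\le n(1+2\alpha)$. Expanding the square in $f$ gives
$f(W)\ge n/W+G$. Finally, $|\xi|\le n$ implies $W\ge(1+j)|\xi|$, so
\[
(1+j)\Bigl(\frac n{W_0}-\frac nW\Bigr)\le\frac{2(1+j)j\epsilon}{W}
\le\frac{2j\epsilon}{|\xi|}=j-\frac j{j+2\alpha}.
\]
This proves the claim.

\textbf{Step 2: check two endpoints.} Fix $\alpha>1/3$ and regard $D$ as a
function on $[-1/3,\min\{2\alpha-1,1\}]$. It is convex on each side of $0$.
If $0$ is an interior point, then $\alpha>1/2$ and the slope jumps upward
there by $1-1/(2\alpha)$. So $D$ is convex on the whole interval.

At the right endpoint, $D(1)=\alpha^{-1/2}-1<0$ if $\alpha>1$, and otherwise
\[
D(2\alpha-1)=\frac{(1-\alpha)(1-2\alpha-4\alpha^2)}{\alpha(1+2\alpha)^2}\le0.
\]
At the left endpoint, write $\alpha=(1+x)^2/3$ with $x>0$, and put
$Y=3+2(1+x)^2$. Using $1/(Y-2)\ge1/Y+2/Y^2$, we get
\begin{align*}
D(-1/3)&=\frac3{1+x}-\frac23-\frac8Y-\frac{12}{Y^2}-\frac1{Y-2}\\
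&\le-\frac{8x^5+4x^4+x(14x^2-10x+55)+2}{3(1+x)Y^2}<0.
\end{align*}
Our $\eta$ lies in the interval and is not its right endpoint, so
$D(\eta)<0$.
\end{proof}

\section{Proof for cuts that miss the ellipsoid}\label{sec:miss}

Let $E=\E(c,A)\subseteq K\cap H_{v,\eta}$ with $\eta<-1$, so that $E$ and $B$
are disjoint. We diagonalize the two ellipsoids projectively and reduce the
problem to $m$ scalar variables.

\subsection{Diagonal coordinates}

For $z=(z_0,\bar z)\in\R\times\R^n$ define
\[
Q_0(z)=z_0^2-\|\bar z\|^2,\qquad Q_1(z)=(z_0-c^T\bar z)^2-\|A\bar z\|^2.
\]
Put $\mathbf e=(1,0)$ and $\mathbf z_i=(1,u_i)$. Then
$Q_0(\mathbf e)=Q_1(\mathbf e)=1$, $Q_0(\mathbf z_i)=0$ and
$Q_1(\mathbf z_i)\ge0$. The frame identities say that every quadratic form $F$
satisfies
\begin{equation}\label{eq:sum}
\sum_i\lambda_iF(\mathbf z_i)=NF(\mathbf e)-\tr(Q_0^{-1}F).
\end{equation}
A point $x\in\R^n$ defines the linear functional
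$\hat x(z)=z_0-x^T\bar z$. The inverse forms take the values
\[
Q_0^{-1}(\hat x)=1-\|x\|^2,\qquad Q_1^{-1}(\hat x)=1-\|A^{-1}(x-c)\|^2.
\]

Let $x^*$ be the point of $E$ nearest to the origin, and let $\lambda^*>0$ be
its Lagrange multiplier. Then
$Q_0^{-1}(\hat x)+\lambda^*Q_1^{-1}(\hat x)\le1-\|x^*\|^2<0$ for all $x$. Both
inverse forms are negative on nonzero functionals that vanish at $\mathbf e$.
Thus $Q_0^{-1}+\lambda^*Q_1^{-1}$ is negative definite, and the forms are
simultaneously diagonalizable.

Each form has exactly one positive diagonal entry, and negative definiteness
puts these entries in different positions. So there are linear coordinates
$t_0,t_1,y_1,\dots,y_m$ in which
\[
Q_0=t_0^2-t_1^2-\sum_jy_j^2,\qquad
Q_1=-\nu_0t_0^2+\nu_1t_1^2-\sum_jR_jy_j^2,
\]
with $R_j>0$ and $0<\nu_0<\lambda^*<\nu_1$. Taking determinants gives
\begin{equation}\label{eq:detpencil}
(\det A)^2=\nu_0\nu_1\prod_jR_j.
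\end{equation}
Choose signs so that $t_0(\mathbf e),t_1(\mathbf e)>0$. Both forms are positive
at $(1,\theta u_i)$ for $0\le\theta<1$, so $t_0$ and $t_1$ do not vanish
there. Hence $t_0(\mathbf z_i),t_1(\mathbf z_i)\ge0$.

\subsection{The boost certificate}

Write $\nu_i=\sinh^2\theta_i$ with $0<\theta_0<\theta_1$. Define
\[
\xi=-\cosh(\theta_1+\theta_0),\quad\eta'=-\cosh(\theta_1-\theta_0),\quad
a=\frac{\xi+1}{\xi-1},\quad b=\frac{\eta'+1}{\eta'-1},\quad
\Lambda=\frac1{(1-a)(1-b)}.
\]
Then $0<b<a<1$, and the addition formulas give
\[
\sqrt{\nu_0\nu_1}=\frac{\eta'-\xi}{2}=\Lambda(a-b),\qquad
1+\nu_0+\nu_1=\xi\eta'=\Lambda(1+a)(1+b).
\]
Consequently $\nu_0=\Lambda(\sqrt a-\sqrt b)^2$ and
$\nu_1=\Lambda(\sqrt a+\sqrt b)^2$. The function
\[
R(X)=\Lambda\frac{(X-a)(X-b)}{X}
\]
increases from $0$ to $\infty$ on $[a,\infty)$. For $X=(1+s)/(1-s)$ it equals
$\rho(s)^2$, as defined in \eqref{eq:rho} with $\eta'$ in place of $\eta$.
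Define $X_j>a$ by $R(X_j)=R_j$, and put $\Sigma_\pm=\sum_jX_j^{\pm1}$.

\begin{lemma}[scalar reduction]\label{lem:boost}
We have $\eta'\le\eta$, $\Sigma_+\le N$ and $\Sigma_-\ge N$.
\end{lemma}

\begin{proof}
Put $\delta=\nu_1-\nu_0=\sinh(\theta_1+\theta_0)\sinh(\theta_1-\theta_0)$.
Give $\R^{1+m}$ the Lorentz product $[p,p']=p_0p_0'-\sum_jp_jp_j'$, and define
\[
P(z)=\bigl(\sqrt\delta\,t_1,(\sqrt{R_j+\nu_0}\,y_j)_j\bigr),\qquad
P'(z)=\bigl(\sqrt\delta\,t_0,(\sqrt{R_j+\nu_1}\,y_j)_j\bigr).
\]
Then $[P,P]=Q_1+\nu_0Q_0$ and $[P',P']=Q_1+\nu_1Q_0$.

\textbf{The offset.} Evaluating at $\mathbf e$ gives
$\delta t_1(\mathbf e)^2\ge1+\nu_0$ and $\delta t_0(\mathbf e)^2\ge1+\nu_1$.
The functional $\varphi=\sqrt{\nu_0}\,t_0+\sqrt{\nu_1}\,t_1$ therefore
satisfies
\[
\varphi(\mathbf e)\ge\frac{\sinh(\theta_1+\theta_0)}{\sqrt\delta},\qquad
Q_1^{-1}(\varphi)=0,\qquad Q_0^{-1}(\varphi)=-\delta.
\]
So $\varphi/\varphi(\mathbf e)=\hat x$ for a point $x\in\partial E$ with
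$\|x\|^2-1=\delta/\varphi(\mathbf e)^2\le\sinh^2(\theta_1-\theta_0)$. Since
$x\in H_{v,\eta}$, we get $-\eta\le\|x\|\le-\eta'$.

\textbf{Choose a boost.} Normalize $P(\mathbf e)$ and $P'(\mathbf e)$ to unit
Lorentz length. Let $\omega\in\R^m$ be a unit vector parallel to the
difference of their spatial parts, or any unit vector if these agree. The
normalized vectors have the same spatial component orthogonal to $\omega$.
Hence a boost $L$ in the direction $\omega$ maps the second to the first. The
spatial block of $L$ is $I+(\cosh\vartheta-1)\omega\omega^T$ for some
$\vartheta$, so its diagonal entries are at least one.

\textbf{Sum over the frame.} The vectors $P(\mathbf z_i)$ and
$LP'(\mathbf z_i)$ lie in the closed future cone, and both have Lorentz square
$Q_1(\mathbf z_i)$. By the reversed Cauchy--Schwarz inequality, the form
$F=[P,LP']$ satisfies $F(\mathbf z_i)\ge Q_1(\mathbf z_i)\ge0$.

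The form $F$ vanishes on the $t_0$-axis and on the $t_1$-axis. Its value at
the $y_j$ basis vector is at most
$-\sqrt{(R_j+\nu_0)(R_j+\nu_1)}=-\Lambda(X_j-ab/X_j)$. Also
$F(\mathbf e)=\sqrt{(1+\nu_0)(1+\nu_1)}=\Lambda(1-ab)$. By \eqref{eq:sum},
\begin{align*}
\sum_i\lambda_iF(\mathbf z_i)&\le\Lambda\bigl[N(1-ab)-\Sigma_++ab\,\Sigma_-\bigr],\\
\sum_i\lambda_iQ_1(\mathbf z_i)&=N+\nu_0+\nu_1-\sum_jR_j
=\Lambda\bigl[N(1+ab)-\Sigma_+-ab\,\Sigma_-\bigr].
\end{align*}
Comparing the two lines gives $\Sigma_-\ge N$. Nonnegativity of the second
then gives $\Sigma_+\le N$.
\end{proof}

\subsection{The scalar problem}

For $2\le k\le n$, let $X^{(k)}\in\R^m$ have $k-1$ entries $(1-p_k)/(1+p_k)$ and
$n-k$ entries $(1+q_k)/(1-q_k)$.

\begin{lemma}[two-valued maximizers]\label{lem:two}
Suppose that the compact set $\{X\in[a,\infty)^m:\Sigma_+\le N\le\Sigma_-\}$
meets $(a,\infty)^m$. Then every maximizer of $\prod_jR(X_j)$ on this set lies
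in $(a,\infty)^m$ and is a permutation of some $X^{(k)}$.
\end{lemma}

\begin{proof}
The maximum is positive, so all entries of a maximizer exceed $a$. The
function $\log R$ is increasing and strictly concave. If $\Sigma_->N$, the
maximizer would therefore be the constant vector with $\Sigma_+=N$. That
vector has $\Sigma_-=m^2/N<N$, a contradiction. Thus $\Sigma_-=N$.

Put $Y_j=1/X_j$, so that $R(X_j)=\Lambda(1-aY_j)(1-bY_j)/Y_j$. We use the fact
that a function $c_1\Pi+c_0+c_{-1}/\Pi$ with $c_1>0$ has no local maximum on
$\Pi>0$.

\textbf{Exclude three values.} Suppose $Y_1,Y_2,Y_3$ are distinct. Let
$\sigma$ be their sum, $\sigma'$ the sum of their reciprocals, and $\Pi$ their
product. They are the roots of $Y^3-\sigma Y^2+\sigma'\Pi Y-\Pi$. Small changes
of $\Pi$ in either direction, with $\sigma$ and $\sigma'$ fixed, preserve
feasibility. The three factors contribute
\[
\Lambda^3\,\frac{[1-a\sigma+a^2(\sigma'-a)\Pi]\,[1-b\sigma+b^2(\sigma'-b)\Pi]}{\Pi}.
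\]
Since $\sigma'>a>b>0$, this has no local maximum.

\textbf{Exclude slack.} Suppose $Y_1\ne Y_2$ and $\Sigma_+<N$. We may vary
$\Pi=Y_1Y_2$ with $\sigma=Y_1+Y_2$ fixed. The contribution
$\Lambda^2(1-a\sigma+a^2\Pi)(1-b\sigma+b^2\Pi)/\Pi$ again has no local maximum.

\textbf{Identify the remaining vectors.} If all entries are equal, then
$X_j=m/N$, which is $X^{(n)}$. Otherwise there are two values and
$\Sigma_+=\Sigma_-=N$. Let $k-1$ be the multiplicity of the smaller value, and
let $r>1$ be the ratio of the two values. The equation
\[
N^2=\Sigma_+\Sigma_-=m^2+(k-1)(n-k)(r+r^{-1}-2)
\]
determines $r$, and $\Sigma_+=N$ determines the scale.

The vector $X^{(k)}$ solves these equations. Indeed, over the two groups of
normals of $\Delta$, the sums $\sum\lambda(1-s^2)$ are $\dim U_1=k-1$ and
$\dim U_2=n-k$. Hence $\Sigma_\pm=\sum\lambda(1\pm s)^2=N$ by \eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
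By \eqref{eq:detpencil} and Lemmas~\ref{lem:boost} and~\ref{lem:two}, there is
a $k$ with $(1-p_k)/(1+p_k)>a$ and
\[
\det A\le\frac{\eta'-\xi}{2}\,\rho(-p_k)^{k-1}\rho(q_k)^{n-k}.
\]
The condition on $k$ says that $\xi>-1/p_k$. So Lemma~\ref{lem:model} gives
$\det A\le S_{n,k}(\eta')\le S_{n,k}(\eta)$. For $\eta=-1$, apply this to $E$
shrunk slightly about its center, and let the shrinking factor tend to one.
\end{proof}

\section{Proof in dimension two}\label{sec:plane}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
It remains to treat $-1<\eta<-1/3$. Up to scaling the weights, a planar frame
is a representation of $0\in\R^4$ as a convex combination of points
\[
\Gamma(\phi)=(\cos\phi,\sin\phi,\cos2\phi,\sin2\phi).
\]
By Carath\'eodory's theorem five vectors suffice. Compactness therefore gives
an ellipse $E$ attaining $\Phi_2(\eta)$, and by Section~\ref{sec:normal} we can
choose $v$ so that \eqref{eq:normal} holds. By Lemma~\ref{lem:det} we may
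assume $\epsilon>0$.

Let $\mathcal F=\{u\in S^1:h_E(u)\le1\}$. Since $\eta v\in E$, we have
$1-c^Tu+\|Au\|>0$, and so $\mathcal F=\{q\ge0\}$. As $m=1$, inequality
\eqref{eq:key} gives $C<W$. By \eqref{eq:trace}, \emph{every frame in
$\mathcal F$ contains a vector with $q>0$}. The function $q$ is a nonzero
trigonometric polynomial of degree at most two. It has at most four zeros,
counted with multiplicity.

\textbf{Step 1: find an equilateral frame in $\mathcal F$.} For any frame and
any direction, $\sum\lambda(s+\frac12)(1-s)=0$. It follows that each closed
arc of length $2\pi/3$ contains a frame vector.

Suppose $\mathcal F$ has an isolated point $u$. It is a multiple zero of $q$,
so the complement of $\mathcal F$ consists of two open arcs adjacent to $u$.
Each has length at most $2\pi/3$. Thus $u$ and its rotations by $\pm2\pi/3$ lie
in $\mathcal F$.

Otherwise $\mathcal F$ is the closure of $\{q>0\}$. If $0$ were interior to the
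convex hull of $\Gamma(\mathcal F)$, there would be a frame inside $\{q>0\}$.
We could then dilate $E$ about $\eta v$, contrary to maximality. So a
supporting hyperplane gives a nonzero trigonometric polynomial of degree at
most two that is nonnegative on $\mathcal F$ and vanishes on our frame. The
frame vector with $q>0$ is a multiple zero of it. Hence the frame has at most
three distinct vectors. The vectors $\sqrt{\lambda_i}(u_i,1/\sqrt2)$ then form
an orthonormal basis of $\R^3$, so the frame is equilateral.

\textbf{Step 2: optimize in the triangle.} We may now take $K=\Delta$. The
ellipse $E=J(\Delta\cap H_{v,\eta})$ misses a side of $\Delta$. By
Lemma~\ref{lem:john}, it is the John ellipse of the triangle $T$ bounded by the
other two sides and the cut. Thus $\det A=\vol T/\vol\Delta$, and $E$ touches
the cut side of $T$ at its midpoint, which must be $\eta v$.

Let the other two sides of $T$ have lengths $\sqrt3+x$ and $\sqrt3+x'$. The
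endpoints of the cut side have squared norms $1+x^2$ and $1+x'^2$. These are
equal, because the midpoint is the foot of the perpendicular from the origin.
If $x'=x$, the cut is parallel to the missed side and $\det A=S_{2,2}(\eta)$.
If $x'=-x$, the cut side has squared length $3(1+x^2)$, so
$\eta^2=(1+x^2)/4$. In that case
\[
\det A=\frac{3-x^2}{12}=\frac{1-\eta^2}{3}
=S_{2,2}(\eta)-\frac{(1+2\eta)^2}{9}.\qedhere
\]
\end{proof}

\section{Equality and further consequences}\label{sec:further}

\subsection{The equality family}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
The ellipsoid $\E_{v,\eta}$ lies in $H_{v,\eta}$ and has determinant
$S_{n,1}(\eta)$. This proves sufficiency.

Conversely, let $E\subseteq K\cap H_{v,\eta}$ attain the bound. The
replacement in Section~\ref{sec:normal} would strictly increase its volume, so
\eqref{eq:normal} already holds for the given $v$. Section~\ref{sec:complete}
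and Lemma~\ref{lem:det} give $\epsilon=0$ and $C=(W/m)I_m$. Equality then holds
in \eqref{eq:key}, so $g=0$ and $E=\E_{v,\eta}$. By \eqref{eq:trace}, $q$
vanishes on every supporting frame. Finally, \eqref{eq:q} becomes
$q=\frac{1-\eta}{m}(1+s)(ns-1)$.
\end{proof}

\subsection{Dimension-independent bounds}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For $\epsilon>0$, combine \eqref{eq:d2} with $(\det A)^2=\alpha^2\det C$. For
$\epsilon\le0$, we have $\det A\le S_{n,1}(\eta)\le\alpha_0e^{(1-\eta)/2}$, which
is the value at $\alpha=\alpha_0$ of the expression defining $\Psi$.

At $\eta=-1$, put $Y=1+2\alpha$. The logarithm of that expression is
\[
\log\frac{Y-1}{2}-\frac{Y+1}{2}+\frac1Y+\frac1{Y^2},
\quad\text{with derivative}\quad\frac{(2-Y)(Y^3-Y^2+2)}{2Y^3(Y-1)}.
\]
Its maximum is at $Y=2$, so $\Psi(-1)=e^{-3/4}/2$. For odd $n\ge5$, take
$k=N/2$ and $\xi=-2$ in \eqref{eq:S}. Then $p_k=q_k=n^{-1/2}$, and
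\[
S_{n,k}(-1)\ge\frac12\Bigl(\frac{n-4}{n-1}\Bigr)^{(n-1)/4}
\longrightarrow\frac{e^{-3/4}}2.\qedhere
\]
\end{proof}

\subsection{Cuts through approximate centers}\label{sec:approx}

\begin{lemma}[center displacement]\label{lem:center}
If $J(K)=B$ and $E=\E(c,A)\subseteq K$, then $\det A\le(1+\|c\|)e^{-\|c\|}$.
\end{lemma}

\begin{proof}
Put $e_i=1-h_E(u_i)\ge0$ and $\varrho=\|A-I\|_F$. Since
$\|Au_i\|\ge u_i^TAu_i$, we have $\sum_i\lambda_ie_i\le n-\tr A$. The second
moment identity gives
\[
c=\sum_i\lambda_i(1-\|Au_i\|)u_i-\sum_i\lambda_ie_iu_i.
\]
By Bessel's inequality, the first sum has squared norm at most
$\sum_i\lambda_i\|(A-I)u_i\|^2=\varrho^2$. Hence $\|c\|\le\varrho+n-\tr A$.

Let $\psi(x)=x-\log(1+x)=x^2\int_0^1t(1+tx)^{-1}dt$. The eigenvalues $x_j$ of
$A-I$ are at most $\varrho$, so $\sum_j\psi(x_j)\ge\psi(\varrho)$. Since $\psi$
is increasing and $1$-Lipschitz on $[0,\infty)$,
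\[
\psi(\|c\|)\le n-\tr A+\sum_j\psi(x_j)=-\log\det A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Normalize $J(K)=B$. By Lemma~\ref{lem:center} the center has norm at most $d$,
so $H\subseteq H_{v,d}$ for some unit $v$. Theorem~\ref{thm:main}(a) gives the
first inequality. The second holds because $S_{n,1}(d)$ increases with $n$ to
$\frac{1+d}2e^{(1-d)/2}$. This limit is strictly increasing in $d\in[0,1]$ and
equals one at $d=1$.

For sharpness, the case $d=0$ is Theorem~\ref{thm:main}(a). Otherwise fix
$0<d'<d$ and take $n>3$. By \eqref{eq:facet}, $\Delta$ contains the ellipsoid
with axial segment $[-1,1+2d']v_1$ and transverse semiaxes $\sqrt{1-2d'/m}$.
Its determinant tends to $(1+d')e^{-d'}>\gamma$, so it is $\gamma$-maximal for
large $n$. The cut $H_{v_1,d'}$ passes through its center and retains the
fraction $S_{n,1}(d')$. Let $n\to\infty$ and then $d'\to d$. If $\gamma\le2/e$,
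the same example works for every $d'<1$, and the retained fraction approaches
one.
\end{proof}

\section{Conclusion}

The regular simplex gives the worst case for every shallow cut, for deep cuts
down to offset $-1/3$, for every cut that removes the interior of the John
ellipsoid, and for every cut in the plane. The shallow range also determines
the exact dimension-independent cost of using an approximate center.

We conjecture that \eqref{eq:main} holds for all $n$ and all $-n<\eta<1$. The
case $n\ge3$, $-1<\eta<-1/3$ remains open. The diagonalization in
Section~\ref{sec:miss} uses disjointness of the two ellipsoids, while the
comparison in Section~\ref{sec:complete} concerns only the model $k=1$.
Unlike the results of~\cite{Zhou}, the proofs here have not been formally
verified.

\end{document}
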